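\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A quantitative form of Wiman's conjecture]{Non-real zeroes of a homogeneous differential polynomial and a sharp quantitative form of Wiman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real entire function $f$ and a number $\varkappa<1$, we count the non-real zeroes of
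$$F_\varkappa[f]=ff''-\varkappa(f')^2 .$$
If $f$ has infinite order and finitely many non-real zeroes, it is known that there are infinitely many of them. We prove that their integrated counting function is at least $(1-o(1))\,m(r,f'/f)$ outside a set of finite logarithmic measure. The constant $1$ is best possible for every $\varkappa<1$. The same bound holds for each derivative $f^{(k)}$, $k\ge2$. Both results extend to all real transcendental entire functions, with the non-real zeroes of $f$ entering only the error term.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real transcendental entire function. If $f$ belongs to the Laguerre--P\'olya class, that is, if it is a locally uniform limit of real polynomials with only real zeroes, then no derivative of $f$ has non-real zeroes. Around 1911 Wiman conjectured a strong converse: if $ff''$ has only real zeroes, then $f$ belongs to this class. The product $ff''$ is the case $\varkappa=0$ of the homogeneous differential polynomial
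\begin{equation}\label{F}
F_\varkappa[f](z)=f(z)f''(z)-\varkappa[f'(z)]^2,
\end{equation}
which for other values of $\varkappa$ appears in the inequalities of Laguerre and Newton. Tyaglov and Atia~\cite{TA} estimated the number of non-real zeroes of~\eqref{F} for polynomials with only real zeroes, and proposed to pass from polynomials to entire functions. The polynomial case was studied further in~\cite{KTV}.

For functions of finite order, the number of non-real zeroes is governed by an integer. Let $V_{2p}$ consist of the functions $\exp(-az^{2p+2})g(z)$, where $a\ge0$ and $g$ is a real entire function of genus at most $2p+1$ with only real zeroes. Put $U_0=V_0$ and $U_{2p}=V_{2p}\setminus V_{2p-2}$. Sheil-Small~\cite{SS} proved that $f''$ has at least $2p$ non-real zeroes if $f\in U_{2p}$. This bound was extended to higher derivatives by Edwards and Hellerstein~\cite{EH}, and to $F_\varkappa[f]$ with $\varkappa<1$ by Nicks~\cite{Ni}. Both extensions allow $f$ to have finitely many non-real zeroes.

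For functions of infinite order, the corresponding theorems are qualitative. Building on the work of Levin and Ostrovskii~\cite{LO}, Bergweiler, Eremenko and Langley~\cite{BEL} showed that $ff''$ has infinitely many non-real zeroes, which completed the proof of Wiman's conjecture. Langley~\cite{La} proved the same for $ff^{(k)}$, $k\ge3$, and Nicks~\cite{Ni} for $F_\varkappa[f]$ when $f$ has finitely many non-real zeroes. These results do not say \emph{how many} non-real zeroes lie in a large disc. The half-plane estimates of~\cite{LO} cannot settle this question, because they give little weight to zeroes near the real axis. For $f=\exp(\sin z)$, all non-real zeroes of $f''$ lie on two horizontal lines.

In the present work we find the sharp lower bound. The number $2p$ is replaced by the proximity function $m(r,f'/f)$. This is a natural substitute, since for $f\in U_{2p}$ the ratio $m(r,f'/f)/\log r$ lies asymptotically between $2p-1$ and $2p+1$.

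Several ingredients of the proof are classical. The factorization of $f'/f$ goes back to~\cite{LO}. Counting critical points of the Newton map over the upper half-plane is the idea of Sheil-Small~\cite{SS}, developed in~\cite{EH,Ni}. Harmonic measure was used in~\cite{BEL} to limit the number of asymptotic values of this map. Our contribution is to make the count local. We divide the half-plane into small rectangles, and for each of them we count the critical points that lie near the rectangle and have their \emph{critical values} in it. Boundary effects are controlled by length--area estimates in the spirit of Ahlfors~\cite{Ah}. The rectangles where the count fails are few, by an argument of Denjoy--Carleman--Ahlfors type.

Section~\ref{s:main} contains the statements of the results. In Section~\ref{s:aux} we collect auxiliary facts. The basic estimate, for a single disc, is established in Section~\ref{s:disc}, and the main results are deduced from it in Section~\ref{s:plane}. Open problems are listed in Section~\ref{s:open}, and a lemma on branched coverings is proved in the Appendix.

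\medskip
\noindent\textbf{Notation.} We write $z=x+iy$, $\HH=\{y>0\}$, $D(a,r)=\{|z-a|<r\}$ and $D_r=D(0,r)$. The symbols $m(r,g)$, $T(r,g)$ and $M(r,g)$ have their usual meaning~\cite{Ha}. By $n_C(r,g)$ we denote the number of non-real \emph{zeroes} of $g$ in $|z|\le r$, counting multiplicities, and
$$N_C(r,g)=\int_0^r n_C(t,g)\,\frac{dt}{t}.$$
The function $\overline N_C(r,g)$ is defined in the same way without multiplicities. A relation holds \emph{for most $r$} if it holds as $r\to\infty$ outside a set of finite logarithmic measure.

\section{Main results}\label{s:main}

Let $f$ be a real transcendental entire function, and put
$$
G_\varkappa[f]=\frac{F_\varkappa[f]}{ff'}=\frac{f''}{f'}-\varkappa\frac{f'}{f},
\qquad
\T(r,f)=m\Bigl(r,\frac{f'}f\Bigr)+N_C(r,f)+\log r .
$$
Each zero of $G_\varkappa[f]$ is a zero of $F_\varkappa[f]$ of at least the same multiplicity. It is non-trivial in the sense of~\cite{TA}, that is, it is not a zero of $f$, unless $\varkappa=(j-1)/j$ for a positive integer $j$. Each zero of $G_0[f]$ is a zero of $f''$ of at least the same multiplicity.

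\begin{theorem}\label{t:main}
Let $f$ be a real transcendental entire function, let $\varkappa<1$, and put $c=1/602$. Then, for most $r$,
\begin{equation}\label{main}
N_C(r,F_\varkappa[f])\ge N_C(r,G_\varkappa[f])\ge m\Bigl(r,\frac{f'}f\Bigr)-O\bigl(\T(r,f)^{1-c}\log^c r\bigr).
\end{equation}
\end{theorem}

For derivatives we obtain bounds from both sides.

\begin{theorem}\label{t:der}
Let $f$ be a real transcendental entire function and $k\ge2$. Then, for most $r$,
$$
m\Bigl(r,\frac{f'}f\Bigr)-E(r)\le N_C(r,f^{(k)})\le k\,m\Bigl(r,\frac{f'}f\Bigr)+N_C(r,f)+E(r),
$$
where $E(r)=O\bigl(\T(r,f)^{1-c}\log^c r\bigr)$.
\end{theorem}

If $f$ has infinite order, then $\T(r,f)/\log r\to\infty$ by Lemma~\ref{l:growth}, so the error terms are $o(\T(r,f))$. This gives the following form of the theorems of~\cite{BEL,La,Ni}.

\begin{corollary}\label{c:wiman}
Let $f$ be a real entire function of infinite order with finitely many non-real zeroes. Let $\varkappa<1$ and $k\ge2$. Then $m(r,f'/f)/\log r\to\infty$, and for most $r$
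\begin{gather}
N_C(r,F_\varkappa[f])\ge(1-o(1))\,m(r,f'/f),\label{c1}\\
(1-o(1))\,m(r,f'/f)\le N_C(r,f^{(k)})\le(k+o(1))\,m(r,f'/f).\label{c2}
\end{gather}
\end{corollary}

With no assumption on the zeroes of $f$, the non-real zeroes alone control its growth.

\begin{corollary}\label{c:growth}
Let $f$ be a real entire function of infinite order. Let $W$ be either $ff^{(k)}$ with $k\ge2$, or $fF_\varkappa[f]$ with $\varkappa<1$. Then $m(r,f'/f)\le(1+o(1))N_C(r,W)$ for most $r$. Moreover,
$$\log\log M(r,f)=O\bigl(N_C(8r,W)\bigr),\qquad r\to\infty,$$
with no exceptional set.
\end{corollary}

For a real transcendental entire function $g$, Bergweiler and Fuchs~\cite{BF} proved that $g'+g^2$ has non-real zeroes. We apply~\eqref{c2} to $f=\exp\int g$ and use $T(r,g'+g^2)\le(2+o(1))T(r,g)$, which holds for most $r$. This gives the following.

\begin{corollary}
If $g$ is a real transcendental entire function, then $N_C(r,g'+g^2)\ge(1-o(1))T(r,g)$ for most $r$. Thus, in terms of integrated counting functions, at least half of the zeroes of $g'+g^2$ are non-real.
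\end{corollary}

\begin{remark}\label{r:sharp}
The constant $1$ in~\eqref{main} and~\eqref{c1} is best possible for every $\varkappa<1$. Indeed, let $f=\exp\bigl(\sin z/(1-\varkappa)\bigr)$. Then
$$m(r,f'/f)=\frac{2r}\pi+O(1),\qquad F_\varkappa[f]=\frac{f^2}{1-\varkappa}\,(1-\sin z-\sin^2z).$$
The non-real zeroes are the solutions of $\sin z=-(1+\sqrt5)/2$. There are two in each period strip, so $N_C(r,F_\varkappa[f])\sim2r/\pi$.

For $f=\exp(\sin z)$ we also have $f'''=-f\cos z\sin z\,(3+\sin z)$ and $F_1[f]=-f^2\sin z$. Hence the lower bound in~\eqref{c2} is sharp for $k=2$ and $k=3$, and Theorem~\ref{t:main} fails for $\varkappa=1$. The upper bound in~\eqref{c2} is attained by $f=\exp(az+\sin z)$ with $a$ large, since $f^{(k)}/f$ is then a trigonometric polynomial of degree $k$ which is positive on $\R$.
\end{remark}

If $f$ has finite order and finitely many non-real zeroes, then $\T(r,f)=O(\log r)$ and our theorems say nothing. This is the case covered by~\cite{SS,EH,Ni}.

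\section{Auxiliary facts}\label{s:aux}

We say that $L\not\equiv0$ is \emph{of positive type} if it is a real meromorphic function in the plane whose real poles are simple and have positive residues. Near a compact segment of $\R$, such a function is the sum of a real holomorphic function and finitely many fractions $b/(z-p)$ with $b>0$, $p\in\R$. Therefore
\begin{equation}\label{bdry}
\limsup_{y\to0+}\Im L(x+iy)\le0\quad\text{locally uniformly in }x .
\end{equation}
The first lemma is a version of the Levin--Ostrovskii factorization~\cite{LO}.

\begin{lemma}\label{l:fact}
A function $L$ of positive type can be written as $L=h\psi$, where $h$ and $\psi$ are real meromorphic functions, $h$ has no real poles, $\psi$ has no non-real zeroes or poles, $-\pi\le\arg\psi\le0$ in $\HH$, and $|\psi(i)|=1$. Every such $\psi$ satisfies
\begin{equation}\label{psi}
\bigl|\log|\psi(z)|\bigr|\le\log\frac{(1+|z|)^2}{|y|},\qquad\Bigl|\frac{\psi'(z)}{\psi(z)}\Bigr|\le\frac1{|y|}.
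\end{equation}
Moreover, for each $s\ge1$ we have $s^{-2}\le|\psi|\le s^2$ in $\overline{D}_1$ outside a union of discs whose radii have sum at most $C/s$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\beta(x)=0$ where $L(x)>0$ and $\beta(x)=-\pi$ where $L(x)<0$. Define
$$\log\psi(z)=\frac1\pi\int_\R\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\beta(t)\,dt,\qquad z\in\HH .$$
By reflection, $\psi$ is meromorphic in the plane. It has simple poles where $L$ changes sign from negative to positive, simple zeroes where $L$ changes sign from positive to negative, and no other zeroes or poles. Thus each real pole of $L$ is a pole of $\psi$, and each zero of $\psi$ is a zero of $L$. So $h=L/\psi$ has no real poles.

If $\psi$ is not constant, then $-\psi$ maps $\HH$ into itself, and~\eqref{psi} follows from the Schwarz--Pick lemma. Finally, in $\HH$ the harmonic function
$$u=\sqrt2\,\Re\bigl(e^{i\pi/4}\psi^{1/2}+e^{-i\pi/4}\psi^{-1/2}\bigr)$$
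majorizes $|\psi|^{1/2}+|\psi|^{-1/2}$, and $u(i)\le3$. Let $u^*(t)=\sup\{u(x+iy):|x-t|<y\le1\}$. By the weak type maximal inequality~\cite[Ch.~I]{Ga}, the open set $\{t\in(-2,2):u^*(t)>s\}$ has length at most $C/s$. The closed discs whose diameters are the components of this set have the required property.
\end{proof}

By a \emph{test function} we mean a function $\varphi\in C^2$ with compact support in $D_1$ such that $0\le\varphi\le1$ and $\varphi(\bar z)=\varphi(z)$. Its $C^2$-norm is denoted by $\|\varphi\|$. The point of the next formula is that the real poles of $L$, however numerous, do not appear in it.

\begin{lemma}\label{l:green}
Let $L$ be of positive type and let $\varphi$ be a test function. Let $\sigma\not\equiv L$ be a rational function which is finite and has positive imaginary part at all real points of the support of $\varphi$. Then, with an absolute implied constant,
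$$\sum_{z\in\HH}\varphi(z)\operatorname{ord}_z(L-\sigma)=\frac1{2\pi}\iint_\HH\log|L-\sigma|\,\Delta\varphi\,dx\,dy+O(\|\varphi\|).$$
\end{lemma}

\begin{proof}
Put $g=L-\sigma$. By~\eqref{bdry}, we have $-\pi<\arg g<0$ at all points of the support with small $y>0$. Apply Green's formula in $\{y>\eta\}$ with $\eta$ small. Since $\partial_y\log|g|=-\partial_x\arg g$, the boundary term is
$$\int_{y=\eta}\bigl(\varphi_x\arg g-\varphi_y\log|g|\bigr)\,dx .$$
Its first part is $O(\|\varphi\|)$. The second part tends to $0$ with $\eta$, because $\varphi_y=0$ on $\R$.
\end{proof}

We also use Tsuji's estimate~\cite[pp.~116--117]{Ts}.

\begin{lemma}\label{l:tsuji}
Let $v\ge0$ be continuous in $\overline{D}(a,R)$ and subharmonic inside. Let $\ell(t)$ be the length of $\{|z-a|=t,\ v(z)>0\}$, with $\ell(t)=\infty$ if $v>0$ on the whole circle. Then, for $0<t_0\le R/4$,
$$\max_{|z-a|\le t_0}v\le9\sqrt2\,\exp\Bigl(-\pi\int_{2t_0}^{R/2}\frac{dt}{\ell(t)}\Bigr)\max_{|z-a|=R}v .$$
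\end{lemma}

The last lemma replaces the Riemann--Hurwitz formula for maps that need not be proper. It is proved in the Appendix. All paths are assumed to be piecewise smooth.

\begin{lemma}\label{l:sheets}
Let $\Phi$ be a non-constant meromorphic function in the plane, $K$ an open rectangle of diameter at most $d$, $D\supset K$ an open disc, and $P\ge1$. Suppose that a path $\gamma$ starting in $K$ stays in $D$ whenever $\Phi\circ\gamma$ lies in $K$ and has length at most $(2P+2)d$. Then the following holds for almost every $w\in K$. If a component $\Omega$ of $\Phi^{-1}(K)$ contains $n$ points of $K\cap\Phi^{-1}(w)$, then $\Phi'$ has at least $(1-1/P)n-1$ zeroes in $\Omega\cap D$, counting multiplicities.
\end{lemma}

\section{The number of non-real zeroes of $F_\varkappa[f]$ in a disc}\label{s:disc}

Let $f$ be a real transcendental entire function, and let $\alpha=1-\varkappa>0$. Put
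\begin{equation}\label{newton}
L=\alpha\frac{f'}f,\qquad\Phi(z)=z-\frac1{L(z)},\qquad\text{so that}\quad L\Phi'=G_\varkappa[f].
\end{equation}
Let $p_1,\dots,p_{n_0}$ be the non-real zeroes of $f$ in $\overline{D}_1$, repeated according to multiplicity. By Lemma~\ref{l:fact} we can write
$$L_0=L-\sum_{j=1}^{n_0}\frac\alpha{z-p_j}=h\psi ,$$
where $h$ is holomorphic on $\overline{D}_1$. Define
\begin{equation}\label{defs}
S=\tfrac12\log(1+|h|^2),\qquad d\mu=\frac1\pi\frac{|h'|^2\,dx\,dy}{(1+|h|^2)^2},\qquad A=\mu(D_1)+n_0 .
\end{equation}
The function $S$ is non-negative and symmetric with respect to $\R$, and $\Delta S=2\pi\mu$ in $D_1$.

\begin{proposition}\label{p:disc}
There is $\eps_0>0$, depending only on $\varkappa$, such that for $0<\eps\le\eps_0$
$$n_C(1,G_\varkappa[f])\ge\mu(D_{1-4\eps})-\eps A-\eps^{-300}.$$
\end{proposition}

The proof takes the rest of this section. The constants $C,C_1,C_2,\dots$ depend only on $\varkappa$, and $\eps_0$ is taken as small as needed. There is nothing to prove if $A\le\eps^{-300}$. Otherwise we prove the inequality without its last term. That statement becomes stronger when $\eps$ decreases, so we may assume $A=\eps^{-300}$. We set
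$$\delta=\eps^{60},\qquad\tau=\eps^{62}.$$

\subsection{Preliminary estimates}

Let $\E$ be the union of the discs $D(p_j,A^{-6})$ and of the discs given by Lemma~\ref{l:fact} with $s=A^5$. The sum of their radii is at most $A^{-4}$, and
\begin{equation}\label{comp}
A^{-C_1}\le\frac{1+|L|}{1+|h|}\le A^{C_1}\qquad\text{in }\overline{D}_1\setminus\E .
\end{equation}
Since $\iint_{D_1}|L-L_0|\le CA$, the concavity of the logarithm and~\eqref{psi} also give
\begin{equation}\label{L1}
\iint_{D_1}\bigl|S-\log^+|L|\bigr|\,dx\,dy\le C\log A .
\end{equation}

Let $\nu$ be the counting measure of the poles of $L$ in $\HH\cap D_1$. Suppose that $\sigma$ is chosen at random among constants or functions $1/(z-w)$ satisfying the assumptions of Lemma~\ref{l:green}. Suppose also that the mean of $\log|L-\sigma|$ is $\log^+|L|+O(b)$ in $D_1$, where $b\ge1$. Then Lemma~\ref{l:green} and~\eqref{L1} yield
\begin{equation}\label{count}
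\operatorname{mean}\sum_{z\in\HH,\ L(z)=\sigma(z)}\varphi(z)=\int_\HH\varphi\,d(\mu+\nu)+O\bigl(\|\varphi\|(b+\log A)\bigr).
\end{equation}

Put $C_2=2C_1+2$, and consider the following subsets of $\HH\cap D_{1-\eps}$:
\begin{align*}
X_h&=\{1\le|h|\le A^{C_2}/y\},\\
X_L&=\{1\le|L|\le A^{C_2}/y\}\cap\bigl(\{y\ge\tau\}\cup\{\Im L\ge|L|/10\}\bigr).
\end{align*}

\begin{lemma}\label{l:area}
We have
$$\iint_{X_h}\Bigl|\frac{h'}h\Bigr|+\iint_{X_L}\Bigl|\frac{L'}L\Bigr|\le C\sqrt A\,\log^2A .$$
\end{lemma}

\begin{proof}
For an integer $j\ge0$, let $\zeta$ be distributed according to the normalized measure $|\zeta|^{-2}d(\text{area})$, either on the annulus $e^j\le|\zeta|\le e^{j+1}$ or on its sector $\Im\zeta\ge|\zeta|/10$. In both cases the mean of $\log|u-\zeta|$ is $\log^+|u|+O(j+1)$, uniformly in $u\in\mathbb C$.

For the sector, apply~\eqref{count} with $\varphi=1$ on $D_{1-\eps}$. For the annulus, apply it with $\varphi=1$ on $D_{1-\eps}\cap\{|y|\ge\tau\}$ and $\varphi=0$ near $\R$. We can take $\|\varphi\|\le C\tau^{-2}$, so in both cases the right-hand side of~\eqref{count} is at most $C(j+1)A$. The change of variables $\zeta=L(z)$ now shows that
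$$\iint_{X_L\cap\{e^j\le|L|\le e^{j+1}\}}|L'/L|^2\le C(j+1)A .$$
The domain of this integral has area at most $\min(\pi,2A^{C_2}e^{-j})$. The Cauchy--Schwarz inequality and summation over $j$ give the bound for $X_L$. The argument for $X_h$ is the same, with the ordinary Green formula for $\log|h-\zeta|$ in $D_1$ in place of~\eqref{count}.
\end{proof}

Now cut $\HH$ into open rectangles by the lines $x=x_0+j\delta$, $j\in\mathbb Z$, and $y=y_0+j\delta$, $j\ge0$. By averaging over $x_0,y_0\in[\delta,2\delta]$, we can choose these lines so that their closed $3\tau$-neighbourhood $B$ satisfies
\begin{equation}\label{frame}
(\mu+\nu)(B\cap\HH\cap D_1)\le12\tau A/\delta=12\eps^2A .
\end{equation}
The real axis is not one of these lines. The rectangles that meet $D_{1-4\eps}$ are called \emph{cells}. There are at most $C\delta^{-2}$ cells, and each has diameter less than $3\delta$.

A cell $K$ with centre $a$ is called \emph{bad} if there is a path $\gamma$ from $K$ to the circle $|z-a|=\eps$ such that $\Phi\circ\gamma$ lies in $K$ and has length at most $\delta\eps^{-2}$. Otherwise it is \emph{good}.

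\subsection{Bad cells}

\begin{lemma}\label{l:bad}
The union of the bad cells has $\mu$-measure at most $\eps^2A$.
\end{lemma}

\begin{proof}
Let $K$ be a bad cell with centre $a$, and let $\gamma$ be the corresponding path, stopped when it first meets $|z-a|=\eps$. On $\gamma$ we have $|\Phi-a|\le2\delta$, and $L=1/(z-\Phi)$. So by~\eqref{comp}
\begin{equation}\label{ongamma}
S(z)\le C_3\log A\qquad\text{for }z\in\gamma\setminus\E,\quad|z-a|\ge3\delta .
\end{equation}

\emph{Step 1: an upper bound for $S$.} The Poisson integral $\widehat S$ of $S$ in $D_1$ is non-negative. For $z\in D_1$ and $t=|z-a|$,
$$0\le\widehat S(z)-S(z)\le\int_{D_1}\log\frac2{\bigl|t-|\xi-a|\bigr|}\,d\mu(\xi).$$
The mean of the right-hand side over $t\in(\eps/2,\eps)$ is at most $CA\log(1/\eps)$. Hence there is a point as in~\eqref{ongamma} at which $\widehat S\le CA\log(1/\eps)$. By Harnack's inequality,
\begin{equation}\label{Sbound}
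S\le\eps^{-3}A\qquad\text{in }D_{1-\eps}.
\end{equation}

\emph{Step 2: the function $S$ near $\gamma$.} Apply Lemma~\ref{l:tsuji} to $v=(S-C_3\log A)^+$ with centre $a$, $t_0=2\delta^{1/3}$ and $R=\eps$. By~\eqref{ongamma}, $\ell(t)\le2\pi t$ for all relevant $t$ outside a set of length $2A^{-4}$. Together with Jensen's formula and $S\ge0$, this gives
\begin{equation}\label{mass}
\mu\bigl(D(a,\delta^{1/3})\bigr)\le C\max_{|z-a|\le2\delta^{1/3}}S\le C\eps^{-3}A\,(\delta^{1/3}/\eps)^{1/2}=C\eps^{13/2}A .
\end{equation}
We can also apply the lemma with centre at any $z\in\gamma$ such that $|z-a|\ge\eps/4$, taking $t_0=A^{-3}$ and $R=\eps/8$. This gives $v(z)\le1$. Thus, with no exceptional set,
\begin{equation}\label{ongamma2}
S(z)\le C_4\log A\qquad\text{for }z\in\gamma,\quad|z-a|\ge\eps/4 .
\end{equation}

\emph{Step 3: the number of bad cells.} Take a maximal family of bad cells whose centres $a_j$ are at mutual distances at least $\delta^{1/3}/2$. The discs $D(a_j,\delta^{1/3})$ cover all bad cells. In view of~\eqref{mass}, it suffices to show that the family has fewer than $\eps^{-4}$ members. Suppose the contrary.

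The corresponding paths $\gamma_j$ are disjoint, since their $\Phi$-images are. Choose $z_j\in\gamma_j$ with $|z_j-a_j|=\eps/2$, and put $\rho=10^{-3}\min(1,\alpha)\,\eps$. Some disc $D(z_*,\rho)$ contains at least $1/\eps$ of the points $z_j$, and we keep only these indices. In $D^*=\overline{D}(z_*,100\rho)$ we have $\eps/4\le|z-a_j|\le3\eps/4$. So $\alpha^{-1}\log(z-a_j)$ has a branch in $D^*$ whose oscillation is at most $1$.

Follow $\gamma_j$ from $z_j$ until it reaches $\partial D^*$. Along this part,
$$\alpha\,d\log f=\frac{dz}{z-\Phi}=d\log(z-\Phi)+\frac{d\Phi}{z-\Phi}.$$
Here $|\Phi-a_j|\le2\delta$ and $\int|d\Phi|\le\delta\eps^{-2}$. Hence, on this part,
\begin{equation}\label{model}
f=f_j\cdot(1+O(\theta)),\qquad f_j(z)=c_j(z-a_j)^{1/\alpha},\qquad\theta=\delta\eps^{-3},
\end{equation}
with a constant $c_j\ne0$. This part of $\gamma_j$ contains a simple arc $\Gamma_j$ crossing the annulus $\rho<|z-z_*|<100\rho$. These arcs divide the annulus into at least $1/\eps$ Jordan domains. One of them, say $U$, has area at most $C\eps\rho^2$. Let its sides be $\Gamma_1$ and $\Gamma_2$. After multiplying $f$ by a positive constant, we may assume that $\max(|f_1(z_*)|,|f_2(z_*)|)=1$.

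We use the following consequence of Lemma~\ref{l:tsuji} twice. Let $z\in\overline U$, and let $\overline{D}(z,10\rho)$ lie in the annulus. Let $v$ be continuous and subharmonic in this disc, vanish outside $U$, and satisfy $0\le v\le A^C$. No circle of radius at least $2\rho$ lies in $U$, since $U$ is simply connected and has small area. So the Cauchy--Schwarz inequality gives
$$\int_{2\rho}^{5\rho}\frac{dt}{\ell(t)}\ge\frac{9\rho^2}{\operatorname{area}U}\ge\frac1{C\eps}.$$
Since $A=\eps^{-300}$, we conclude that $v(z)\le1$.

First take $v=(S-C_4\log A)^+$ in $U$, extended by zero. This is allowed by~\eqref{Sbound} and~\eqref{ongamma2}. We obtain $S\le C\log A$ in the part of $U$ where $20\rho\le|z-z_*|\le80\rho$. Choose two circles about $z_*$ that miss $\E$, with radii in $(20\rho,30\rho)$ and $(70\rho,80\rho)$. On their arcs lying in $U$ we have $|f'/f|\le A^C$ by~\eqref{comp}, and $|f|\le C$ at the ends of these arcs by~\eqref{model}. Integration along the arcs and the maximum principle give $\log|f|\le A^C$ in the part of $U$ between the two circles.

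Next let $g=(f-f_1)(f-f_2)$. By~\eqref{model}, $|g|\le C_5\theta$ on $\Gamma_1\cup\Gamma_2$. Take $v=\log^+\bigl(|g|/(C_5\theta)\bigr)$ in $U$, extended by zero. We obtain $|g|\le C\theta$ at the points of $\overline U$ on the circles $|z-z_*|=40\rho$ and $|z-z_*|=60\rho$.

Each of these two circles contains an arc joining $\Gamma_1$ to $\Gamma_2$ in $\overline U$. On such an arc there is a point where $|f_1-f_2|\le C\sqrt\theta$. This is clear if $|f-f_1|=|f-f_2|$ somewhere on the arc. If instead, say, $|f-f_1|<|f-f_2|$ throughout, take the end of the arc on $\Gamma_2$.

So $f_1/f_2=1+O(\sqrt\theta)$ at two points $z',z''\in D^*$ with $|z'-z''|\ge20\rho$. The oscillation of $\log(f_1/f_2)$ in $D^*$ is at most $2$, so its values at these points differ by $O(\sqrt\theta)$. Hence
$$\frac{(a_1-a_2)(z'-z'')}{(z'-a_2)(z''-a_1)}=\frac{(z'-a_1)(z''-a_2)}{(z'-a_2)(z''-a_1)}-1=O(\sqrt\theta).$$
Thus $|a_1-a_2|\le C\eps\sqrt\theta=C\eps^{59/2}$. This contradicts $|a_1-a_2|\ge\delta^{1/3}/2=\eps^{20}/2$.
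\end{proof}

\subsection{Good cells}

For a cell $K$ and $0<s\le3\tau$, let $K_s$ be the open rectangle obtained by moving inwards by $s$ each side of $K$ that does not lie on $\R$.

\begin{lemma}\label{l:good}
Let $K$ be a good cell, and let $Z(K)$ be the number of zeroes of $G_\varkappa[f]$ in $\HH\cap D_1\cap\Phi^{-1}(K)$. Then
$$
Z(K)\ge(1-10\eps^2)(\mu+\nu)(K_{3\tau})-\nu(K)-\frac{C\log A}{\tau^{2}}
-\frac C\tau\Bigl(\iint_{K\cap X_h}\Bigl|\frac{h'}h\Bigr|+\iint_{K\cap X_L}\Bigl|\frac{L'}L\Bigr|\Bigr).
$$
\end{lemma}

\begin{proof}
Let $a$ be the centre of $K$. Choose $w$ uniformly at random in $D(a,\delta/4)$. Independently, choose $s$ uniformly among those numbers in $[\tau,2\tau]$ for which $\Gamma=\HH\cap\partial K_s$ misses $\E$. These numbers form a set of length at least $\tau/2$. Let $n$ be the number of $w$-points of $\Phi$ in $K_s$.

\emph{Step 1: the mean of $n$.} For almost every $w$, the $w$-points of $\Phi$ are the zeroes of
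$$L-\frac1{z-w}=L\,\frac{\Phi-w}{z-w}.$$
In $D_1$, the mean of $\log|\Phi-w|$ is $\log^+|1/L|+O(\log A)$. So the mean of $\log|L-1/(z-w)|$ is $\log^+|L|+O(\log A)$. Also $1/(z-w)$ has positive imaginary part on $\R$. Apply~\eqref{count} with $\varphi=1$ on $K_{3\tau}$, $\varphi=0$ on $\HH\setminus K_{2\tau}$ and $\|\varphi\|\le C\tau^{-2}$. We get
\begin{equation}\label{meann}
\operatorname{mean}n\ge(\mu+\nu)(K_{3\tau})-C\tau^{-2}\log A .
\end{equation}

\emph{Step 2: rays.} Put $\Lambda(z)=(z-w)L(z)$, so that $\Lambda=1$ at the $w$-points of $\Phi$. At a critical point of $\Lambda$ with value in $[1,\infty)$ we have $w=z+L/L'$ and $-L^2/L'\in[1,\infty)$. The function $L'/L^2$ is not constant, since $f$ is transcendental and $A>0$. So for almost every $w$ there are no such critical points.

From each of the $n$ points, lift the half-line $[1,\infty)$ by $\Lambda$, and follow the lift as long as it stays in $K_s$. We call these $n$ disjoint curves \emph{rays}. On a ray,
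$$\Phi(z)=\Bigl(1-\frac1{\Lambda}\Bigr)z+\frac1{\Lambda}\,w\in K,$$
because $K$ is convex. Moreover, $L=\Lambda/(z-w)$ and $|z-w|\le2\delta$. Therefore, on a ray,
\begin{equation}\label{onray}
|L|\ge1,\qquad\text{and}\qquad\Im L\ge|L|/10\quad\text{if }y<\tau .
\end{equation}
By~\eqref{bdry}, the rays stay away from $\R$. So each ray either ends at a pole of $L$ in $K$, which is a fixed point of $\Phi$, or reaches $\Gamma$ at an \emph{exit point}. The poles of $L$ are simple, so at most one ray ends at each of them.

\emph{Step 3: counting critical points.} Let $\Omega$ run over the components of $\Phi^{-1}(K)$ that contain rays. They lie in $\HH$, because $\Phi$ is real or infinite on $\R$. Let $n_\Omega$ be the number of rays in $\Omega$, and let $j_\Omega$ be the number of poles of $L$ in $\Omega$. These poles are fixed points of $\Phi$, so they lie in $K$ and $\sum j_\Omega\le\nu(K)$.

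Since $K$ is good, Lemma~\ref{l:sheets} applies with $D=D(a,\eps)$, $d=3\delta$ and $P=\eps^{-2}/10$. By~\eqref{newton}, the function $G_\varkappa[f]=L\Phi'$ has at least
$$(1-10\eps^2)n_\Omega-j_\Omega-1$$
zeroes in $\Omega\cap D_1$. If $\Omega$ contains no exit point, then $n_\Omega\le j_\Omega$, and the bound holds trivially without the term $-1$. Consequently,
\begin{equation}\label{ZK}
Z(K)\ge(1-10\eps^2)n-\nu(K)-q,
\end{equation}
where $q$ is the number of components containing exit points.

\emph{Step 4: the mean of $q$.} Put $\lambda(z)=A^{C_1+1}/y$. If $z\in\Gamma$ and $|h(z)|>\lambda(z)$, then~\eqref{comp} gives
$$|\Phi(z)-z|=1/|L(z)|<\tau y\le\min(\tau,y),$$
so $\Phi(z)\in K$. Hence each interval of a side of $\Gamma$ on which $|h|>\lambda$ lies in a single component of $\Phi^{-1}(K)$.

Call an exit point \emph{high} if $|h|\ge2\lambda$ there, and \emph{low} otherwise. Orient each side so that $y$ does not increase; then $\lambda$ does not decrease. Consider a maximal interval on which $|h|>\lambda$ and which contains a high exit point. Unless it is the first on its side, it contains a subinterval on which $\lambda\le|h|\le2\lambda$ and $|h|$ at least doubles. So the number of components containing high exit points is at most
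$$4+\frac1{\log2}\int_{\Gamma\cap X_h}|h'/h|\,|dz| .$$

By~\eqref{comp} and~\eqref{onray}, a low exit point $z$ lies in $\Gamma\cap X_L$. It also satisfies $w=z-te^{-i\arg L(z)}$ with $0<t\le2\delta$. The map $(z,t)\mapsto z-te^{-i\arg L(z)}$, defined on $(\Gamma\cap X_L)\times(0,2\delta]$, has Jacobian of modulus at most $1+2\delta|L'/L|$. The length of $\Gamma$ is at most $6\delta$. By the area formula, the mean over $w$ of the number of low exit points is at most
$$C+C\int_{\Gamma\cap X_L}|L'/L|\,|dz| .$$

Averaging over $s$, we find
$$\operatorname{mean}q\le C+\frac C\tau\Bigl(\iint_{K\cap X_h}|h'/h|+\iint_{K\cap X_L}|L'/L|\Bigr).$$
The lemma follows from this estimate, \eqref{meann} and~\eqref{ZK}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:disc}]
The zeroes counted by $Z(K)$ for different cells are distinct, because their $\Phi$-images lie in disjoint sets. Sum the inequality of Lemma~\ref{l:good} over the good cells, and use~\eqref{frame} and Lemmas~\ref{l:area} and~\ref{l:bad}. The number of zeroes of $G_\varkappa[f]$ in $\HH\cap D_1$ is then at least
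$$\mu(\HH\cap D_{1-4\eps})-C\eps^2A-C\delta^{-2}\tau^{-2}\log A-C\tau^{-1}\sqrt A\,\log^2A .$$
Here $\delta^{-2}\tau^{-2}=\eps^{56}A$ and $\tau^{-1}\sqrt A=\eps^{88}A$. By symmetry,
$$n_C(1,G_\varkappa[f])\ge\mu(D_{1-4\eps})-C\eps^2A,$$
as required.
\end{proof}

\section{The number of non-real zeroes in the plane}\label{s:plane}

In this section the implied constants may depend on $f$, $\varkappa$ and $k$, but not on $\eps$. Write $f'/f=h\psi$ as in Lemma~\ref{l:fact}. The poles of $h$ are simple and are exactly the non-real zeroes of $f$. So by~\eqref{psi},
\begin{equation}\label{Th}
T(r,h)=m(r,f'/f)+\overline N_C(r,f)+O(\log r).
\end{equation}
The function
$$\Theta(r)=T(r,h)+N_C(r,f)+\log r$$
is increasing and convex in $\log r$, and $\Theta(r)\asymp\T(r,f)$ for large $r$. Therefore $X(x)=(\Theta(e^x)-\Theta(1))/x$ is continuous and non-decreasing for $x>0$.

\begin{lemma}\label{l:growth}
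We have $\log\log M(r,f)=O(\Theta(4r))$. In particular, $\T(r,f)/\log r\to\infty$ if $f$ has infinite order.
\end{lemma}

\begin{proof}
For $|z|=s\in[r,2r]$, the Poisson--Jensen formula gives
$$\log|h(z)|\le5\,m(3r,h)+\sum_p\log\frac{6r}{|s-|p||},$$
where $p$ runs over the poles of $h$ in $D_{3r}$. The mean of the right-hand side over $s$ is $O(\Theta(4r))$. Apply the last part of Lemma~\ref{l:fact} to $\psi(2rz)/|\psi(2ir)|$. It shows that $|\psi|=O(r)$ on the circles $|z|=s$, except for a set of $s$ of length at most $r/4$.

So on one of these circles $|f'/f|\le b$, where $b=\exp(O(\Theta(4r)))$. Then $f$ has at most $2rb$ zeroes inside this circle, and $\log|f|$ varies by at most $4\pi rb$ along it. By Jensen's formula, $\log M(r,f)=O(rb\log r)$, which is the first claim. If $X$ is bounded, it follows that $f$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
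If $X$ is bounded, then $\T(r,f)=O(\log r)$ and there is nothing to prove. So let $X\to\infty$.

For $t\ge1$, apply Proposition~\ref{p:disc} to $f(tz)$, and denote the objects in~\eqref{defs} by $S_t$, $\mu_t$ and $A_t$. Put $n(t)=n_C(t,f)$ and $m_1(t)=m(t,zf'/f)$. For this function, the integral of $|L-L_0|^{1/2}$ over $|z|=s\in[1/2,2]$ is $O(n(t))$. Together with~\eqref{psi}, this shows that the mean of $S_t$ over this circle is
$$m_1(st)+O\bigl(\log(2+n(t))\bigr).$$
By Jensen's formula, the derivative of this mean with respect to $\log s$ is $\mu_t(D_s)$ minus the number of poles in $D_s$ of the factor $h$ belonging to $f(tz)$. This number is $0$ for $s\le1$, and at most $n(st)$ in general. Since $e^{-5\eps}\le1-4\eps$, we obtain
\begin{align*}
\eps\,\mu_t(D_{1-4\eps})&\ge m_1(te^{-5\eps})-m_1(te^{-6\eps})-O\bigl(\log(2+n(t))\bigr),\\
\eps A_t&\le m_1(te^\eps)-m_1(t)+2\eps\,n(te^\eps)+O\bigl(\log(2+n(t))\bigr).
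\end{align*}
Also $\log(2+n)\le\eps^2n+O(1/\eps)$. Hence
\begin{align*}
\eps\,n_C(t,G_\varkappa[f])\ge{}&\bigl[m_1(te^{-5\eps})-m_1(te^{-6\eps})\bigr]-\eps\bigl[m_1(te^\eps)-m_1(t)\bigr]\\
&-O\bigl(\eps^2n(te^\eps)+\eps^{-299}\bigr).
\end{align*}
Sum this over all $t=re^{-j\eps}\ge1$ with $j=2,3,\dots$. The brackets telescope, and we get
$$N_C(r,G_\varkappa[f])\ge m_1(re^{-7\eps})-O\bigl(\eps\Theta(r)+\eps^{-300}\log r\bigr).$$
In view of~\eqref{Th}, this implies
\begin{equation}\label{alleps}
N_C(r,G_\varkappa[f])\ge m(r,f'/f)-\bigl[\Theta(r)-\Theta(re^{-7\eps})\bigr]-O\bigl(\eps\Theta(r)+\eps^{-300}\log r\bigr)
\end{equation}
for large $r$, uniformly in $0<\eps\le\eps_0$.

For large integers $l$, choose $x_l$ with $X(x_l)=l^{602}$. Exclude the radii for which $x=\log r$ lies in one of the intervals $[x_l,x_l+7l^{-2}]$. They form a set of finite logarithmic measure. For the remaining $x\in[x_l,x_{l+1}]$, take $\eps=l^{-2}$. Then
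$$X(x-7\eps)\ge l^{602}\ge(1-O(1/l))X(x).$$
So both error terms in~\eqref{alleps} are $O(\Theta(r)/l)$. Since $l\asymp(\T(r,f)/\log r)^{1/602}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:der}]
We have
$$\frac{f''}{f'}=\frac{f'}f+\frac{h'}h+\frac{\psi'}\psi .$$
By~\eqref{psi} and the lemma on the logarithmic derivative~\cite{Ha} applied to $h$, for most $r$
\begin{equation}\label{step1}
m(r,f''/f')=m(r,f'/f)+O\bigl(\log r+\log\T(r,f)\bigr).
\end{equation}
The non-real zeroes of $f'/f$ are zeroes of $h$. So by~\eqref{Th} and the first main theorem,
\begin{equation}\label{step2}
\begin{aligned}
N_C(r,f')&\le N_C(r,f)-\overline N_C(r,f)+T(r,h)+O(1)\\
&\le N_C(r,f)+m(r,f'/f)+O(\log r).
\end{aligned}
\end{equation}
In particular, $\T(r,f')=O(\T(r,f))$ for most $r$. Iterating~\eqref{step1} and~\eqref{step2} gives the upper bound. For the lower bound, apply Theorem~\ref{t:main} with $\varkappa=0$ to $f^{(k-2)}$. Then use $G_0[f^{(k-2)}]=f^{(k)}/f^{(k-1)}$ and~\eqref{step1}.
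\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:wiman} and~\ref{c:growth}]
By Lemma~\ref{l:growth}, $\log r$ and the error terms of both theorems are $o(\T(r,f))$. Under the assumptions of Corollary~\ref{c:wiman} we have $\T(r,f)\sim m(r,f'/f)$, and the corollary follows.

In the general case, the theorems give $(1-o(1))\T(r,f)\le N_C(r,W)$ for most $r$. This proves the first claim of Corollary~\ref{c:growth}. For large $r$, the interval $[4r,8r]$ contains a non-exceptional radius. So $\Theta(4r)=O(N_C(8r,W))$, and the second claim follows from Lemma~\ref{l:growth}.
\end{proof}

\section{Conclusion and open problems}\label{s:open}

We have shown that, for $\varkappa<1$, the proximity function $m(r,f'/f)$ is the sharp asymptotic lower bound for the counting function of the non-real zeroes of $F_\varkappa[f]$. It plays the same role for functions of infinite order as the index $2p$ does for functions of finite order. Three questions remain.

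First, we do not know the best constant in the lower bound~\eqref{c2} for $k\ge4$. In view of the theorem of Bergweiler and Eremenko~\cite{BE} on successive derivatives, one may expect it to grow linearly with $k$.

Second, our proof uses the positivity of the residues of $(1-\varkappa)f'/f$. Since $G_\varkappa[f]=G_{2-\varkappa}[1/f]$, inequality~\eqref{main} also holds for $\varkappa>1$ when $f$ has no zeroes. It would be interesting to know whether it holds for $\varkappa>1$ in general.

Third, we made no attempt to optimize the exponent $c$. In the examples of Remark~\ref{r:sharp} the error is only $O(\log r)$, and the true size of the error term is unknown to us.

\appendix
\section{Appendix: Proof of Lemma~\ref{l:sheets}}

Let $V$ be the finite set of those values in $K$ that $\Phi$ takes at the zeroes of $\Phi'$ in $\overline D$. Let $w\in K\setminus V$ lie on no line through two points of $V$.

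Form a finite graph as follows. Its vertices are the $w$-points of $\Phi$ in $\Omega\cap D$ and the zeroes of $\Phi'$ in $\Omega\cap D$. Its edges are the lifts in $D$ of the segments $[w,v]$, $v\in V$, that join a $w$-point to a zero of $\Phi'$. A zero of multiplicity $\iota$ is the end of at most $\iota+1$ edges. A connected component with $p$ $w$-points and $q$ distinct zeroes has at least $p+q-1$ edges. Hence the multiplicities of its zeroes add up to at least $p-1$.

Suppose that every component containing one of the given $n$ points has $p\ge P$. Then each such component contributes at least $(1-1/P)p$ zeroes, and the lemma follows.

Otherwise, some component $\mathcal C$ contains one of the given points and has $p<P$. Each $w$-point of $\mathcal C$ is joined to that point by at most $2(p-1)$ edges. By assumption, any polygonal path in $K$ that starts at $w$ and has length at most $4d$ can therefore be lifted from any $w$-point of $\mathcal C$, and all such lifts stay in $D$.

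Cut $K$ along the half-lines that start at the points of $V$ and point away from $w$. The cut rectangle is star-shaped with respect to $w$. So the $p$ branches of $\Phi^{-1}$ defined by the $w$-points of $\mathcal C$ extend to it, and they extend continuously to both banks of each cut.

Let $v$ be the tip of a cut, and let $\xi$ be the value of one of these branches at $v$. If $\Phi'(\xi)\ne0$, then this branch has the same values on both banks, because the cut contains no other point of $V$. If $\xi$ is a zero of $\Phi'$ of multiplicity $\iota$, then all $\iota+1$ lifts of $[v,w]$ from $\xi$ are edges of $\mathcal C$. The corresponding branches are then glued cyclically along the cut.

Thus the images of the $p$ branches, with the banks included, form a subset of $\Omega$ that is both open and relatively closed. So this subset is all of $\Omega$. It follows that $p\ge n$, and $\mathcal C$ contains at least $n-1$ zeroes of $\Phi'$, counting multiplicities. \qed

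\end{document}
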